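\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[The number variance of $\alpha n^2$ modulo one]{The number variance of $\alpha n^2$ modulo one: an integral test and a central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for almost all $\alpha$, the exact range of interval lengths $s$ in which the number variance $V_N(s)$ of $\alpha n^2$ modulo one is Poissonian. For a non-increasing sequence $(s_N)$, the asymptotics $V_N(s)\sim Ns$ holds uniformly for $s\le s_N$ if and only if $\sum_N N^{-1}s_N\log^3(1/s_N)$ converges. The threshold thus lies at $s=(\log N)^{-1}(\log\log N)^{-4}$, far below the threshold $1/\log\log N$ for random points. This settles a problem of Aistleitner and Yesha for the squares. Up to the same threshold, and for $s=N^{-o(1)}$, we also prove that the number of points in a random interval of length $s$ is asymptotically Gaussian. Finally, we show that up to $s=(\log N)^{-\eps}$ the only obstruction to either statement is an exceptionally large partial quotient of $\alpha$. The proofs combine the transformation formula for theta sums with bounds for linear equations in fractions.
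\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\alpha\in[0,1]$. For $x\in[0,1]$ and $0<s<1$ put
$$
S_N(x,s)=\#\{1\le n\le N:\ \alpha n^2\in(x,x+s] \bmod 1\}.
$$
As a function of $x$ this has mean $Ns$. Its variance
$$
V_N(s)=\int_0^1\big(S_N(x,s)-Ns\big)^2\,dx
$$
is the number variance. For $N$ independent uniform points the corresponding count is binomial. One therefore speaks of Poissonian behavior if $V_N(s)\sim Ns$, and one expects Gaussian fluctuations when $Ns\to\infty$ and $s\to0$. The subject of this paper is how fast $s$ has to tend to zero for these predictions to be correct.

The sequence $\alpha n^2$ is the basic arithmetic test case for the conjecture of Berry and Tabor \cite{bt} on the spectra of integrable systems. Rudnick and Sarnak \cite{rs} proved that its pair correlation is Poissonian for almost all $\alpha$, which gives $V_N(s)\sim Ns$ for $s\asymp1/N$; see also \cite{hb}. Li and Yesha \cite{ly} reached $s=N^{-\beta}$ with $\beta>1/2$. The best result so far is due to Aistleitner and Yesha \cite[Theorem 1.1]{ay}: there is a constant $c_0$ such that for almost all $\alpha$
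\begin{equation}\label{AY}
V_N(s)\sim Ns\qquad\text{uniformly for }0<s\le(\log N)^{-c_0}.
\end{equation}
Their proof allows any $c_0>32$. They expected the true end of the range to be a power of $\log N$, and left the exponent as an open problem. For independent random points the corresponding question was answered by Aistleitner, H\"ormann and Manskova \cite{ahm}, who showed that the range is $s=o(1/\log\log N)$. Our first theorem gives the complete answer for the squares.

\begin{thm}\label{th1}
Let $(s_N)_{N\ge1}$ be a non-increasing sequence in $(0,1/2]$. If
\begin{equation}\label{series}
\sum_{N=1}^\infty\frac{s_N\log^3(1/s_N)}{N}
\end{equation}
converges, then for almost all $\alpha$
$$
\frac{V_N(s)}{Ns}\to1\qquad\text{uniformly for }0<s\le s_N .
$$
If \eqref{series} diverges, then for almost all $\alpha$
$$
\limsup_{N\to\infty}\frac{V_N(s_N)}{Ns_N}=\infty .
$$
\end{thm}

For example, $s_N=(\log N)^{-1}(\log\log N)^{-b}$ is in the Poissonian range exactly when $b>4$. In particular \eqref{AY} is true for every $c_0>1$ and false for $c_0=1$. The number variance therefore distinguishes a typical sequence $\alpha n^2$ from a random one.

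Much less is known beyond the variance. Rudnick, Sarnak and Zaharescu \cite{rsz} obtained Poisson statistics along subsequences for a null set of very well approximable $\alpha$. For almost all $\alpha$ there are results on long-range triple correlations \cite{tw}, and on correlations of bounded order for $\alpha n^d$ with large $d$ \cite{lrt}. A central limit theorem is known for lacunary sequences \cite{yesha}. To our knowledge, the next theorem is the first limit law for the number of points $\alpha n^2$ in a shrinking interval which holds for almost all $\alpha$.

\begin{thm}\label{th2}
Let $(s_N)$ be as in Theorem \ref{th1}, and assume that \eqref{series} converges. Then almost every $\alpha$ has the following property. Whenever $s=s(N)\le s_N$ and $\log(1/s)=o(\log N)$, we have for every $t\in\R$
$$
\operatorname{meas}\Big\{x\in[0,1]:\ \frac{S_N(x,s)-Ns}{\sqrt{Ns}}\le t\Big\}\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-u^2/2}\,du .
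$$
\end{thm}

Here $\alpha$ is fixed and only the position of the interval is random. The restriction $s=N^{-o(1)}$ is of the same kind as in the theorem of Hughes and Rudnick \cite{hr} on lattice points in thin annuli.

The third theorem identifies what goes wrong beyond the threshold. Write $\|\cdot\|$ for the distance to the nearest integer, and put
$$
A_N(\alpha)=\max\Big\{\frac1{q\|q\alpha\|}:\ N(\log N)^{-6}\le q\le N(\log N)^6\Big\}.
$$
This is essentially the largest of the $O(\log\log N)$ partial quotients of $\alpha$ which belong to denominators near $N$. For a given $N$, it exceeds $t$ only on a set of measure $O(t^{-1}\log\log N)$.

\begin{thm}\label{th3}
For almost all $\alpha$ and every $\eps>0$, the conclusions of Theorem \ref{th2} and of the convergence part of Theorem \ref{th1} hold with $s_N=\min\{(\log N)^{-\eps},A_N(\alpha)^{-1-\eps}\}$.
\end{thm}

Our method does not give the limit law for $s\le N^{-\eps}$, and so it does not reach the conjectured Poisson law at $s\asymp1/N$. It is also specific to degree two.

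We now explain where \eqref{series} comes from. Let $e(t)=e^{2\pi it}$ and $W_N(\beta)=\sum_{n\le N}e(\beta n^2)$. By Parseval's identity,
\begin{equation}\label{parseval}
V_N(s)=\sum_{k=1}^\infty\frac{2\sin^2(\pi ks)}{\pi^2k^2}\,|W_N(k\alpha)|^2 .
\end{equation}
So the question is whether $|W_N(k\alpha)|^2$ has average $N$ over $k\le K\approx1/s$. Suppose that $a/q$ is a reduced fraction with $|\alpha-a/q|\le1/(KN^2)$. The Gauss sum approximation suggests that $|W_N(k\alpha)|^2\approx N^2(k,q)/q$ for $k\le K$. The average of $(k,q)$ over these $k$ is roughly
$$
\tau_K(q)=\#\{g\le K:\ g\mid q\},
$$
so the fraction $a/q$ spoils the asymptotics once $N\ge q/\tau_K(q)$. An $N$ meeting both requirements exists when $\|q\alpha\|\le\tau_K(q)^2/(Kq)$. The mean value of $\tau_K(q)^2$ is of order $\log^3K$, and the Borel--Cantelli heuristic leads to \eqref{series}.

The main task is to show that nothing else contributes. A variance estimate in $\alpha$ loses logarithmic factors, and higher moments in $\alpha$ are dominated by the neighborhoods of rationals. We therefore fix a denominator $q$ and the distance from $\alpha$ to $a/q$, remove the resonant term described above, and take moments over the numerator $a$ alone. These moments count solutions of linear equations in fractions of height about $K$, and they show square-root cancellation to all orders. The exceptional sets then have measure $O(K^{-A})$ for every $A$.

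Throughout, $\tau$ is the divisor function, $\varphi$ is Euler's function, and a \emph{dyadic} number is one of $1,2,4,\dots$. We always assume that $\alpha$ is irrational.

\section{The transformation formulas}

For real $N\ge1$, a Schwartz function $f$ on $\R^2$ and a real function $w\in C_c^\infty((0,\infty))$ define
$$
\cL_N(\beta;f)=\sum_{u,m\in\Z}f\Big(\frac uN,\,N(u\beta-m)\Big),\qquad
\theta_N(\beta)=\frac1{\sqrt N}\sum_{n\in\Z}w\Big(\frac nN\Big)e(\beta n^2).
$$
In this section $\alpha=(a+\delta)/q$ with coprime positive integers $a,q$, and $b$ is the inverse of $a$ modulo $q$. For $k\ge1$ we write
\begin{equation}\label{nu}
g=(k,q),\qquad k_1=\frac kg,\qquad q_1=\frac qg,\qquad \nu_k=\frac1g\sqrt{(q/N)^2+(Nk\delta)^2}.
\end{equation}
The first two lemmas are versions of classical identities, namely the Fourier expansion of an incomplete Eisenstein series and the transformation formula for theta sums (compare \cite{fjk,marklof}). We need to keep track of how they depend on $a$.

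\begin{lem}\label{lem_lattice}
With $\bar k_1$ the inverse of $k_1$ modulo $q_1$, we have
$$
\cL_N(k\alpha;f)=f(0)+\int_{\R^2} f+O_f\Big(\frac1{\nu_k}\Big)+\sum_{h\ne0}C(k,h)\,e\Big(\frac{h\bar k_1b}{q_1}\Big).
$$
The coefficients do not depend on $a$, and $C(k,h)\ll_{f,D}\tau(|h|)\,\nu_k^{-1}(1+|h|/\nu_k^2)^{-D}$ for every $D$.
\end{lem}

\begin{proof}
We have $k\alpha=(k_1a+k_1\delta)/q_1$ with $(k_1a,q_1)=1$. Put $b_1=\bar k_1b$ and define $m_1\in\Z$ by $k_1ab_1-q_1m_1=1$. Every pair of integers is uniquely of the form $(u,m)=x(q_1,k_1a)+y(b_1,m_1)$ with $x,y\in\Z$. The corresponding argument of $f$ is
$$
\Big(x+\frac{yb_1}{q_1}\Big)v+y\Big(0,\frac N{q_1}\Big),\qquad v=\Big(\frac{q_1}N,\,Nk_1\delta\Big).
$$
The vector $v$ has length $\nu=\nu_k$. With $v^\perp=(-Nk_1\delta,q_1/N)$ we have $(0,N/q_1)=\sigma v+\nu^{-2}v^\perp$, where $\sigma$ does not depend on $a$. Let $F$ be the Fourier transform in $t_1$ of the function $f((t_1v+t_2v^\perp)/\nu)$. This function is a rotation of $f$, so $F$ lies in a bounded subset of the Schwartz space. Poisson summation in $x$ gives
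$$
\cL_N(k\alpha;f)=\frac1\nu\sum_{c,y\in\Z}F\Big(\frac c\nu,\frac y\nu\Big)\,e(cy\sigma)\,e\Big(\frac{cyb_1}{q_1}\Big).
$$
The terms with $y=0$ add up to $\sum_xf(xv)=f(0)+O(1/\nu)$. The terms with $c=0$, $y\ne0$ form a Riemann sum, equal to $\int f+O(1/\nu)$. Both estimates hold for all $\nu>0$. We group the remaining terms according to $h=cy$ and use $c^2+y^2\ge|h|$.
\end{proof}

\begin{lem}\label{lem_theta}
We have
$$
\theta_N(k\alpha)=\omega\sum_{c\in\Z}B(k,c)\,e\Big(-\frac{t(k,c)\,b}q\Big).
$$
Here $|\omega|=1$, and $\omega$ depends only on $a$, $q$, $g$ and $k_1\bmod4$. The numbers $B(k,c)$ and the integers $t(k,c)$ do not depend on $a$. Moreover $B(k,c)\ll_{w,D}\nu_k^{-1/2}(1+|c|/\nu_k)^{-D}$ for every $D$, and
\begin{equation}\label{cong}
8k_1\,t(k,c)\equiv2gc^2\pmod q\qquad\text{whenever }B(k,c)\ne0 .
\end{equation}
\end{lem}

\begin{proof}
Let $G(a',c;q_1)=\sum_{n\bmod q_1}e((a'n^2+cn)/q_1)$ and $\Lambda=k\delta N^2/q$. Poisson summation in each residue class modulo $q_1$ gives
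\begin{equation}\label{poisson}
\theta_N(k\alpha)=\frac{\sqrt N}{q_1}\sum_{c\in\Z}G(k_1a,c;q_1)I(c),\qquad I(c)=\int w(u)\,e\Big(\Lambda u^2-\frac{cNu}{q_1}\Big)du .
\end{equation}
Note that $\nu_k=(q_1/N)\sqrt{1+\Lambda^2}$. We use the second derivative test, and repeated integration by parts when $|c|$ exceeds a large multiple of $\nu_k$. This gives $I(c)\ll(1+|\Lambda|)^{-1/2}(1+|c|/\nu_k)^{-D}$.

Put $a'=k_1a$, and let $\epsilon_n=1$ or $i$ according as $n\equiv1$ or $3\pmod 4$. The classical evaluation of Gauss sums \cite[Chapter 1]{bew} reads
$$
G(a',c;q_1)=\begin{cases}
\epsilon_{q_1}\big(\frac{a'}{q_1}\big)\sqrt{q_1}\;e\big(-\overline{4a'}c^2/q_1\big),& q_1\text{ odd},\\[2pt]
2\epsilon_{q_2}\big(\frac{2a'}{q_2}\big)\sqrt{q_2}\;e\big(-\overline{8a'}c^2/q_2\big),& q_1=2q_2,\ q_2\text{ and }c\text{ odd},\\[2pt]
(1+i)\epsilon_{a'}^{-1}\big(\frac{q_1}{a'}\big)\sqrt{q_1}\;e\big(-\overline{a'}(c/2)^2/q_1\big),&4\mid q_1,\ c\text{ even},
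\end{cases}
$$
and $G(a',c;q_1)=0$ otherwise. Inverses are taken modulo the respective denominators. The Jacobi symbols split into a factor depending on $a$ and a factor depending on $k_1$. We put the former into $\omega$, together with $\epsilon_{a'}^{-1}$ in the third case. In the three cases we take $t=g\,\overline{4k_1}\,c^2$, $t=2g\,\overline{8k_1}\,c^2$ and $t=g\bar k_1(c/2)^2$. Each satisfies \eqref{cong}.
\end{proof}

Let $\mathcal B$ be a family of real smooth functions supported in $[-4,4]$, whose derivatives of each order are uniformly bounded. A \emph{bump of scale $L$} is a function $t\mapsto v_0((t-t_0)/L)$ with $v_0\in\mathcal B$ and $t_0\in\R$.

\begin{lem}[Weyl differencing]\label{lem_weyl}
{\rm(a)} Let $f(x,y)=\int w(t+x/2)w(t-x/2)e(ty)\,dt$ and $f_{ij}(x,y)=f(ix,jy)$. Then $f(0)=\|w\|_2^2$, $\int f=0$, and
$$
|\theta_N(\beta)|^2=-\cL_N(2\beta;f_{11})+2\cL_N(4\beta;f_{21})+2\cL_N(\beta;f_{12})-2\cL_N(2\beta;f_{22}).
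$$
{\rm(b)} There is a Schwartz function $f_0$, depending only on $\mathcal B$, such that every bump $v$ of scale $L\ge1$ satisfies $|\sum_nv(n)e(\beta n^2)|^2\le L\,\cL_L(2\beta;f_0)$.
\end{lem}

\begin{proof}
(a) We expand the square, call the two variables $n+u$ and $n$, and apply Poisson summation in $n$. This gives
$$
|\theta_N(\beta)|^2=\sum_{u,m}(-1)^{um}f\Big(\frac uN,N(2u\beta-m)\Big).
$$
Now insert $(-1)^{um}=-1+2\cdot\mathbf 1_{2\mid u}+2\cdot\mathbf 1_{2\mid m}-2\cdot\mathbf 1_{2\mid u}\mathbf 1_{2\mid m}$. By Fourier inversion $\int f=\int w(x/2)w(-x/2)\,dx$, which vanishes because $w$ is supported in $(0,\infty)$.

(b) The same steps give the bound $L\sum_{|u|\le8L}\sum_m\Phi(L(2u\beta-m))$, where $\Phi(y)$ is the supremum of $|\int v_0(t+x)v_0(t)e(ty)\,dt|$ over $v_0\in\mathcal B$ and $x\in\R$. The function $\Phi$ is bounded and decays faster than any power. Fix a non-negative $f_1\in C_c^\infty(\R^2)$ with $f_1\ge1$ on $[-8,8]\times[-1,1]$, and take $f_0(x,y)=\sum_{j\in\Z}f_1(x,y-j)\sup_{|y'-j|\le1}\Phi(y')$.
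\end{proof}

\section{Linear equations in fractions}

If a sum of reduced fractions vanishes, then every prime power dividing one denominator divides a second one. Hence
\begin{equation}\label{square}
\text{the square of the lcm of the denominators divides their product.}
\end{equation}
This observation underlies the moment estimates of Montgomery and Vaughan \cite{mv}. Bounds like the following one are known, see \cite{shp}. We include the proof because Lemma \ref{lem_blocks} builds on it.

\begin{lem}\label{lem_count}
Let $m$ be even, $\eps>0$ and $1\le H\le K$. The equation $\sum_{i=1}^mh_i/k_i=0$ has $O_{m,\eps}(K^\eps(HK)^{m/2})$ solutions in integers $0<|h_i|\le H$, $1\le k_i\le K$.
\end{lem}

\begin{proof}
We may assume $K\ge2$, and we write $H=K^\sigma$ with $0\le\sigma\le1$. Then
\begin{equation}\label{interp}
1+H/d\le2Hd^{-\sigma}\qquad(1\le d\le K).
\end{equation}
First consider solutions in reduced fractions. Fix $k_1,\dots,k_m$, and put $L_i=\lcm(k_i,\dots,k_m)$, $L_{m+1}=1$, $L=L_1$ and $d_i=L_i/L_{i+1}$. Then $d_i\mid k_i$ and $d_1\cdots d_m=L$. Given $h_1,\dots,h_{i-1}$, the fraction $h_i/k_i$ is determined modulo $L_{i+1}^{-1}\Z$, so $h_i$ is determined modulo $d_i$. By \eqref{interp} there are $O(H^mL^{-\sigma})$ choices for the numerators. By \eqref{square} we have $L\le K^{m/2}$, and each $L$ arises from at most $\tau(L)^m$ tuples of denominators. The number of reduced solutions is therefore
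$$
\ll H^m\sum_{L\le K^{m/2}}\tau(L)^mL^{-\sigma}\ll K^\eps H^mK^{(1-\sigma)m/2}=K^\eps(HK)^{m/2}.
$$
The number of all solutions is the mean of the $m$-th power of the periodic function $\sum_{h,k}e(ht/k)$. The terms with $(h,k)=j\le H$ have $L^m$ norm $O(K^\eps\sqrt{HK}/j)$, by the reduced case with $H/j$ and $K/j$. Minkowski's inequality completes the proof.
\end{proof}

For the central limit theorem we need a power saving when the denominators also satisfy additive relations. The use of largest prime factors here is borrowed from the theory of random multiplicative functions; see \cite{bnr,sx} for related counting problems.

\begin{lem}\label{lem_blocks}
Let $j,l\ge1$ and $m=2lj$, and split $\{1,\dots,m\}$ into $2l$ blocks of size $j$. Let $\gamma,\eps>0$, $K\ge 2$ and $1\le H\le K^{2/3}$. Consider integers $0<|k_i|\le K$ and $0<|y_i|\le H$ such that
\begin{itemize}
\item[(a)] $\sum_{i=1}^my_i^2/k_i=0$, and $(k_i,y_i^2)\le K^\eps$ for all $i$;
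\item[(b)] in each block the $k_i$ have distinct absolute values and sum to zero;
\item[(c)] each $k_i$ has a prime factor exceeding $K^\gamma$, and is not divisible by the square of such a prime.
\end{itemize}
The number of such tuples is $O_{m,\eps}\big(K^{C\eps-\gamma l/3}(HK)^{m/2}\big)$, where $C$ depends only on $m$.
\end{lem}

\begin{proof}
Write $H=K^\sigma$, so that $\sigma\le2/3$, and define $L$ and $d_i$ as before. Given all $k_i$ and $y_1,\dots,y_{i-1}$, the square $y_i^2$ is determined modulo $d_i$. A congruence $y^2\equiv n\pmod d$ has $O(\tau(d)\sqrt{(n,d)})$ solutions modulo $d$, and here $(y_i^2,d_i)\le K^\eps$. By \eqref{interp}, each tuple $(k_i)$ therefore admits $\ll K^{O(\eps)}H^mL^{-\sigma}$ tuples $(y_i)$.

For a block $\mathcal I$, let $p_{\mathcal I}>K^\gamma$ be the largest prime dividing $\prod_{i\in\mathcal I}k_i$. Call the block \emph{light} if $p_{\mathcal I}$ divides at most two of its members. Let $p_1<\dots<p_t$ be the distinct primes $p_{\mathcal I}$ of the light blocks, and put $L'=L/(p_1\cdots p_t)$. By (c), $L'$ is coprime to $p_1\cdots p_t$.

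We first bound $L'$. Let $\Pi=\prod_i|k_i|$ and $J=\prod_i(k_i,y_i^2)$. Applying \eqref{square} to the fractions in (a), after reducing them, gives $L^2\mid J\Pi$. We claim that in fact
$$
L'^2\prod_{\mathcal I}p_{\mathcal I}\ \Big|\ J\Pi .
$$
It suffices to check a prime $p$ which equals $p_{\mathcal I}$ for exactly $n\ge1$ blocks. If one of these blocks is light, then $p\nmid L'$ and $p^n\mid\Pi$. Otherwise $p^{3n}\mid\Pi$, while by (c) the exponent of $p$ on the left is $2+n\le3n$. This proves the claim. It follows that
$$
L'\le X:=K^{m/2+m\eps/2-\gamma l}.
$$

Next we count the tuples $(k_i)$ with a given $L'$. Each $k_i$ is a signed divisor of $L'$ times a product of some of the $p_n$. We fix $t$, these signed divisors, the sets of indices $n$ occurring in each $k_i$, and for each $n$ a light block with largest prime $p_n$. There are $O(\tau(L')^m)$ possibilities. Relation (b) in the block attached to $p_n$ reads $p_nU+U'=0$, where $U$ and $U'$ are determined by the fixed data and by $p_1,\dots,p_{n-1}$. The number $p_nU$ is either a single $k_i$ or a sum of two with different absolute values, so $U\ne0$. Hence $p_1,\dots,p_t$ are determined one after the other.

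Since $L\ge L'$, the total number of tuples is
$$
\ll K^{O(\eps)}H^m\sum_{L'\le X}L'^{-\sigma}\ll K^{O(\eps)}H^mX^{1-\sigma}\ll K^{O(\eps)-\gamma l/3}(HK)^{m/2}.\qedhere
$$
\end{proof}

We will use Lemma \ref{lem_count} in the following form.

\begin{lem}\label{lem_dev}
For every $A>0$ there is $c_1>0$ with the following property. Let $2\le K\le q^{c_1}$ and $0<\mu\le2\sqrt K$, and let $1\le u\le8K$ be an integer. Let $F(b)=\sum_\iota B_\iota\,e(t_\iota b/q)$ with integers $t_\iota$. Suppose that each index $\iota$ carries a pair of integers $h\ne0$, $1\le k\le K$ with
$$
8kt_\iota\equiv uh\pmod q .
$$
Suppose also that for each pair $(h,k)$ the sum of $|B_\iota|$ over the indices carrying it is $\ll_D\tau(|h|)\mu^{-1}(1+|h|/\mu^2)^{-D}$ for every $D$. Then $|F(b)|\le K^{2/3}$ for all but $O(qK^{-A})$ residues $b$ modulo $q$.
\end{lem}

\begin{proof}
Put $H=K^{0.01}\mu^2$. The terms with $|h|>H$ contribute
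$$
\ll K\cdot K^{-0.01(D-2)}\mu^3\sum_{h\ge1}\tau(h)h^{-2}\ll1
$$
for large $D$. Let $F_0$ be the sum of the other terms. We may assume $H\ge1$, since otherwise $F_0=0$.

For even $m$, the mean of $|F_0(b)|^m$ over all $b$ modulo $q$ is a sum over tuples with $\sum\pm t_{\iota_i}\equiv0\pmod q$. Multiplying by $8k_1\cdots k_m$, we see that $q$ divides the integer $uk_1\cdots k_m\sum\pm h_i/k_i$. Its absolute value is at most $8mHK^m$, which is less than $q$ if $c_1$ is small in terms of $m$. So $\sum\pm h_i/k_i=0$. By Lemma \ref{lem_count}, with $4K^{1.01}$ in place of $K$, the mean is
$$
\ll(K^{0.01}/\mu)^m\,K^{0.01}\,(HK^{1.01})^{m/2}\ll K^{0.6m}.
$$
Markov's inequality with $m\ge15A$ completes the proof.
\end{proof}

\section{Estimates for the distribution of the mean square of Weyl sums}\label{sec_mean}

For $m\ge1$ we have
\begin{equation}\label{tau}
\sum_{q\le X}\tau_K(q)^m\le\sum_{g_1,\dots,g_m\le K}\frac X{\lcm(g_1,\dots,g_m)}\ll_mX(\log2K)^{2^m-1},
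\end{equation}
because the middle sum is at most $X\prod_{p\le K}(1+(2^m-1)/p+O_m(p^{-2}))$. The influence of good rational approximations will be measured by
$$
R(N,K)=\max\Big\{\frac{\tau_K(q)}{\sqrt{Kq\|q\alpha\|}}:\ 1\le q\le N\sqrt K,\ \ \|q\alpha\|\le\frac1{N\sqrt K}\Big\}.
$$

In this section and the next we use the following reduction. Fix $A,\eps>0$, let $2\le K\le N^{c_1}$ with $c_1$ small, and put $Q=N\sqrt K$. By Dirichlet's theorem, every $\alpha$ can be written as $(a+\delta)/q$ with $(a,q)=1$, $q\le Q$ and $|\delta|\le1/Q$. The set of $\alpha$ belonging to a given $q$ has measure at most $2/Q$. Call $q$ \emph{regular} if $q\ge\sqrt N$ and $\tau_K(q)\le K^\eps$. By \eqref{tau}, the other values of $q$ account for measure $O(K^{-A})$. So a statement holds outside a set of measure $O(K^{-A})$ if, for each regular $q$ and each $\delta$, it fails for only $O(qK^{-A})$ values of $a$, or equivalently of $b$.

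For $k\le K$, definition \eqref{nu} gives $\sqrt{kq|\delta|}/g\le\nu_k\le\sqrt{2K}/g$. Therefore
\begin{equation}\label{res}
\sum_{k\le K}\frac1{\nu_k}\le\frac1{\sqrt{q|\delta|}}\sum_{g\mid q,\ g\le K}\ \sum_{k_1\le K/g}\sqrt{\frac g{k_1}}\le2K\,R(N,K).
\end{equation}

\begin{lem}\label{lem_mean}
Let $f$ be a Schwartz function and $A>0$. There is $c_1>0$ such that for $2\le K\le N^{c_1}$ and every set $\mathcal K$ of positive integers up to $K$,
$$
\sum_{k\in\mathcal K}\cL_N(k\alpha;f)=\Big(f(0)+\int f\Big)\#\mathcal K+O_f\big(K^{3/4}+K\,R(N,K)\big)
$$
for all $\alpha$ outside a set of measure $O_{f,A}(K^{-A})$.
\end{lem}

\begin{proof}
Take $\eps=1/100$, and fix a regular $q$ and $\delta$. We apply Lemma \ref{lem_lattice} and bound the sum of its error terms by \eqref{res}. For the sums over $h$, we split $\mathcal K$ according to $g$ and the dyadic interval containing $k$. There are $O(K^\eps\log K)$ classes, and in each of them $\mu\le\nu_k\le2\mu$ for some $\mu\le2\sqrt K$. The phase is $e(tb/q)$ with $t=gh\bar k_1$, and $8k_1t\equiv8gh\pmod q$. So Lemma \ref{lem_dev} applies to each class, with the pairs $(h,k_1)$, with $u=8g$, and with $A+1$ in place of $A$. For all but $O(qK^{-A})$ values of $b$, the classes together contribute $O(K^{2/3+\eps}\log K)$.
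\end{proof}

\section{Estimates for the higher moments}

Given finitely many complex numbers $z_k$, $k\ge1$, we put $z_{-k}=\overline{z_k}$ and
$$
Z_j=\sum_{\substack{k_1+\dots+k_j=0\\ |k_1|,\dots,|k_j|\text{ distinct}}}z_{k_1}\cdots z_{k_j}.
$$
The next lemma is a moment version of the familiar product argument of Salem and Zygmund.

\begin{lem}\label{lem_gauss}
Consider a sequence of such families with $2\sum_{k\ge1}|z_k|^2\to v$, $\max_k|z_k|\to0$, and $Z_j\to0$ for every fixed $j\ge1$. Then $G(x)=\sum_{k\ne0}z_ke(-kx)$, with $x$ uniform on $[0,1]$, converges in distribution to the centered normal law of variance $v$.
\end{lem}

\begin{proof}
Let $X_k=2\operatorname{Re}(z_ke(-kx))$ and $P_i=\sum_{k\ge1}X_k^i$. Let $E_j$ be the sum of $X_{k_1}\cdots X_{k_j}$ over ordered tuples of distinct indices, so that $\int_0^1E_j\,dx=Z_j$. The function $P_2$ is uniformly bounded. It tends to $v$ in $L^2$, because its variance is $2\sum_{k\ge 1}|z_k|^4$. For $i\ge3$ we have $P_i\to0$ uniformly.

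Define the Hermite polynomials by $\exp(ty-vt^2/2)=\sum_jH_j(y)t^j/j!$. From the formal identity
$$
\sum_{j\ge0}E_j\frac{t^j}{j!}=\prod_k(1+tX_k)=\exp\Big(tG-\frac{t^2P_2}2+\frac{t^3P_3}3-\cdots\Big)
$$
we get $E_j=H_j(G)+\sum_{i\le j-2}\epsilon_{ij}G^i$, where the functions $\epsilon_{ij}$ are uniformly bounded and tend to zero in $L^2$. Since $H_j$ is monic, integrating this identity shows by induction that all even moments of $G$ stay bounded. The Cauchy--Schwarz inequality then gives $\int H_j(G)\,dx\to0$ for every $j\ge1$. So the moments of $G$ converge to those of the normal law.
\end{proof}

\begin{lem}\label{lem_high}
Fix $w$, $M\ge1$, $0<\gamma<1$, $r\ge1$ and $A>0$. There is $c_1>0$ with the following property. Let $2\le K\le N^{c_1}$, and let $\psi_k$, $K/M\le k\le K$, be complex numbers with $|\psi_k|\le M$. For all $\alpha$ outside a set of measure $O(K^{-A})$ there are numbers $\theta'_k$, $K/M\le k\le K$, such that
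\begin{itemize}
\item[(i)] $\theta_k'\ll_wK^{1/4}$;
\item[(ii)] $K^{-1}\sum_k|\theta_N(k\alpha)-\theta_k'|^2\le C_w\big(\gamma+R(N,K)\big)+o(1)$;
\item[(iii)] the numbers $z_k=\psi_k\theta_k'/\sqrt K$ satisfy $Z_j=o(1)$ for $1\le j\le r$.
\end{itemize}
Here $C_w$ depends only on $w$, and the terms $o(1)$ tend to zero as $K\to\infty$, uniformly in $N$, $\alpha$ and $(\psi_k)$.
\end{lem}

\begin{proof}
Choose an integer $l\ge8(A+1)/\gamma$, and then $\eps>0$ small in terms of $l,r,\gamma$. We may assume that $K$ is large. Fix a regular $q$ and $\delta$, and put $\nu=\sqrt{(q/N)^2+(NK\delta)^2}\le\sqrt{2K}$. Then $\nu/(Mg)\le\nu_k\le\nu/g$.

Call a pair $(k,c)$ \emph{good} if $k$ satisfies condition (c) of Lemma \ref{lem_blocks} and
$$
g\le K^{2\eps},\qquad 0<|c|\le K^\eps\nu_k,\qquad (k,c)\le K^\eps .
$$
Let $\theta'_k$ be the contribution of the good pairs to the formula of Lemma \ref{lem_theta}. Since $\sum_{c\ne0}|B(k,c)|\ll\sqrt{\nu_k}$, we have (i).

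For (ii), we expand $|\theta_N(k\alpha)-\theta_k'|^2$ as a double sum over $c,c'$. The factor $\omega$ cancels. For fixed $g$, the terms with $h=c'^2-c^2\ne0$ satisfy the hypotheses of Lemma \ref{lem_dev}, with the pairs $(h,k/g)$, $u=2g$ and $\mu=\nu/g$. This follows from \eqref{cong}, since each $h$ has $O(\tau(|h|))$ representations and $|h|\le\max(c^2,c'^2)$. So for all but $O(qK^{-A})$ values of $b$ these terms contribute at most $K^{2/3+\eps}$ in total.

The terms with $c'=\pm c$ contribute at most $2\sum|B(k,c)|^2$, summed over the pairs which are not good. The pairs with $c=0$ give $O_w(KR(N,K))$ by \eqref{res}. For the others we use
$$
\sum_{c\ne0,\ d\mid c}|B(k,c)|^2\ll_w\frac1d,\qquad\sum_{|c|>K^\eps\nu_k}|B(k,c)|^2\ll_wK^{-\eps}.
$$
Thus the pairs with $(k,c)>K^\eps$ or $|c|>K^\eps\nu_k$ give $O(K^{-\eps}\sum_k\tau(k))=o(K)$, and each excluded value of $k$ gives $O_w(1)$. At most $\tau_K(q)K^{1-2\eps}=o(K)$ values of $k$ have $g>K^{2\eps}$, and $o(K)$ values are divisible by the square of a prime exceeding $K^\gamma$. The number of $k\le K$ without a prime factor exceeding $K^\gamma$ is $(\varrho(1/\gamma)+o(1))K$, where Dickman's function satisfies $\varrho(1/\gamma)\le\gamma$. This proves (ii).

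For (iii), we split the tuples $(k_1,\dots,k_j)$ in $Z_j$ according to their signs, the values $g_i=(k_i,q)$, and the residues of $k_i/g_i$ modulo $4$. There are $O(K^{r\eps})$ classes, and the factors $\omega$ are constant on each class. Up to a factor of modulus one, a class thus contributes a trigonometric polynomial $F(b)$ whose coefficients do not depend on $a$.

For a good pair put $y=gc$ and $H=K^\eps\nu\le K^{2/3}$. We may assume $H\ge1$, since otherwise there are no good pairs. We have
$$
0<|y|\le H,\qquad(k,y^2)\le K^{6\eps},\qquad|B(k,c)|^2\ll K^{2\eps}/\nu .
$$
With the convention $t(-k,c)=-t(k,c)$, congruence \eqref{cong} gives $8k\,t(k,c)\equiv2y^2\pmod q$ for both signs of $k$.

Let $m=2lj$. The mean of $|F(b)|^{2l}$ over all $b$ modulo $q$ is a sum over $m$-tuples of good pairs with $\sum_it(k_i,c_i)\equiv0\pmod q$. Multiplying by $8\prod_ik_i$ shows that $q$ divides $2\prod_ik_i\cdot\sum_iy_i^2/k_i$. If $c_1$ is small, this forces $\sum_iy_i^2/k_i=0$. Lemma \ref{lem_blocks} now bounds the mean by
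$$
\ll\Big(\frac{K^{2\eps}}{K\nu}\Big)^{m/2}K^{O(\eps)-\gamma l/3}(HK)^{m/2}\ll K^{-\gamma l/4}.
$$
So $|F(b)|\le K^{-\gamma/16}$ for all but $O(qK^{-\gamma l/8})$ values of $b$. Summing over the classes proves (iii).
\end{proof}

\section{Almost sure behavior. Proofs of Theorem \ref{th1} (convergence part), Theorem \ref{th2} and Theorem \ref{th3}}

For a pair $(N,s)$, let $N_0$ and $K$ be the dyadic numbers with $N_0\le N<2N_0$ and $K\le1/s<2K$. We call a sequence of pairs with $N\to\infty$ \emph{admissible} for $\alpha$ if $\log(1/s)=o(\log N)$, if $s\le(\log N)^{-\eps}$ eventually for some $\eps>0$, and if
\begin{equation}\label{adm}
\max_{L,K'}\ R(L,K')\sqrt{\frac{LK}{NK'}}\longrightarrow0 .
\end{equation}
The maximum is taken over dyadic $L\in[N^{1/4},N]$ and dyadic $K'\in[K,N^{1/4}]$. We write
$$
\Delta(x)=\frac{S_N(x,s)-Ns}{\sqrt{Ns}} .
$$

\begin{lem}\label{lem_master}
For almost all $\alpha$, along every admissible sequence $\|\Delta\|_2\to1$, and $\Delta$ converges in distribution to the standard normal law.
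\end{lem}

\begin{proof}
\emph{Step 1: the null set.} We will apply Lemmas \ref{lem_mean} and \ref{lem_high} with dyadic numbers $L,K'$ in place of $N,K$. All other data will come from fixed countable families: the functions $f$ and $w$, the parameters $M,\gamma,r$, and the rational intervals and step functions which define $\mathcal K$ and $(\psi_k)$. For each choice and each rational $\eps>0$, take $A=2/\eps$. The measures of the exceptional sets are then summable over all dyadic $L,K'$ with $\frac12(\log L)^\eps\le K'\le L^{c_1}$. By the Borel--Cantelli lemma, for almost every $\alpha$ the conclusions of both lemmas hold for all such $L,K'$ once $L$ is large. We fix such an $\alpha$ which also satisfies \eqref{AY}, and an admissible sequence. By passing to subsequences, we may assume that $N/N_0\to\xi\in[1,2]$ and $sK\to\sigma\in[1/2,1]$.

\emph{Step 2: smoothing the cutoff in $n$.} Let $K'\ge K$ be dyadic with $K'=N^{o(1)}$, and let $v$ be a bump of dyadic scale $L\in[N^{1/4},N]$. By Lemma \ref{lem_weyl}(b), Lemma \ref{lem_mean} and \eqref{adm},
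\begin{equation}\label{bump}
\sum_{k\le K'}\Big|\sum_nv(n)e(k\alpha n^2)\Big|^2\ll LK'\big(1+R(L,2K')\big)\ll NK'\Big(\frac LN\cdot\frac{K'}K\Big)^{1/2}.
\end{equation}
Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_L(t)=\chi(t/L)\chi((N-t)/L)$. For a suitable family $\mathcal B$ depending only on $\chi$, the function $\chi_{N_0/8}$ is a bump of scale $N_0$, and for $L\le N_0/8$ the function $\chi_{L/2}-\chi_L$ is a sum of two bumps of scale $L$. For the least dyadic $L\ge N^{1/4}$, the function $\chi_L$ differs from $\mathbf 1_{[1,N]}$ at $O(N^{1/4})$ integers. Telescoping and applying Minkowski's inequality to \eqref{bump}, we get
\begin{equation}\label{upper}
\sum_{k\le K'}|W_N(k\alpha)|^2\ll NK'(K'/K)^{1/2}.
\end{equation}
For $K'\ge(\log N)^{c_0}$, \eqref{parseval} and \eqref{AY} bound the left-hand side by $O(K'^2V_N(1/(2K')))=O(NK')$. So \eqref{upper} holds for all dyadic $K'\ge K$.

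Now let $1/\kappa\ge8$ be dyadic, let $\xi'\in[1,2]$ be rational with $|\xi'-\xi|<\kappa$, and put $w(t)=\chi(t/\kappa)\chi((\xi'-t)/\kappa)$. For large $N$ the function $\chi_{\kappa N_0}(t)-w(t/N_0)$ is a bump of scale $\kappa N_0$, again with $\mathcal B$ depending only on $\chi$. Write $\theta_k=\theta_{N_0}(k\alpha)$. Telescoping over the scales $L\le\kappa N_0$ gives, for each fixed dyadic $M$ and large $N$,
\begin{equation}\label{smooth}
\sum_{k\le MK}\big|W_N(k\alpha)-\sqrt{N_0}\,\theta_k\big|^2\ll NK\,M^{3/2}\kappa^{1/2}.
\end{equation}
The implied constants in \eqref{upper} and \eqref{smooth} do not depend on $M$ or $\kappa$.

\emph{Step 3: the variance.} By \eqref{adm} we have $R(N_0,4MK)\to0$. We insert Lemma \ref{lem_weyl}(a) into Lemma \ref{lem_mean}, used with $4MK$ in place of $K$. For fixed rationals $0\le u_1<u_2\le M$ this gives
\begin{equation}\label{ms}
\frac1K\sum_{u_1K<k\le u_2K}|\theta_k|^2\longrightarrow(u_2-u_1)\|w\|_2^2 .
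\end{equation}
Let $\phi(t)=\int_0^1e(-tu)\,du$, so that $\phi(t)\ll\min(1,1/|t|)$ and $2\int_0^\infty|\phi|^2=1$. The Fourier series of $\Delta$ is
$$
\Delta(x)=2\operatorname{Re}\sum_{k\ge1}\sqrt{s/N}\,\phi(ks)\,W_N(k\alpha)\,e(-kx).
$$
By \eqref{upper}, the terms with $k>MK$ have $L^2$ norm $O(M^{-1/4})$. In the others we replace $W_N(k\alpha)$ by $\sqrt{N_0}\,\theta_k$, which by \eqref{smooth} costs $O(M^{3/4}\kappa^{1/4})$. By \eqref{ms}, the terms with $k\le K/M$ then have norm $O(M^{-1/2})$. Finally we approximate $\sqrt{\sigma/\xi}\,\phi(\sigma t)$ uniformly on $(1/M,M]$ by a step function $\psi$ supported there, with $|\psi|\le2$, rational jump points and values in $\mathbb Q(i)$. Put
$$
\Delta^*(x)=\frac2{\sqrt K}\operatorname{Re}\sum_k\psi(k/K)\,\theta_k\,e(-kx).
$$
By \eqref{ms}, $\|\Delta^*\|_2^2\to2\|\psi\|_2^2\|w\|_2^2$. Here $\|w\|_2^2=\xi+O(\kappa)$, and $2\|\psi\|_2^2$ is close to $1/\xi$. Given $\eta>0$, we can therefore choose first $M$, then $\kappa$ and $\xi'$, and then $\psi$, so that
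$$
\limsup\|\Delta-\Delta^*\|_2\le\eta,\qquad\limsup\big|\|\Delta^*\|_2-1\big|\le\eta .
$$
Since $\eta$ is arbitrary, $\|\Delta\|_2\to1$.

\emph{Step 4: the limit law.} We apply Lemma \ref{lem_high} with $N_0$, $MK$, $M^2$ in place of $N$, $K$, $M$, and with $\psi_k=\sqrt M\,\psi(k/K)$. Its conclusions hold eventually for each fixed $r$, and hence also if $r\to\infty$ sufficiently slowly along the sequence. Let $G(x)=\sum_{k\ne0}z_ke(-kx)$ for the resulting $z_k$. Since $R(N_0,MK)\to0$, part (ii) gives $\limsup\|\Delta^*-G\|_2\le\eta$ if the rational number $\gamma$ is small enough. By (i), (iii) and Lemma \ref{lem_gauss}, every subsequential limit law of $G$ is centered normal, with standard deviation within $2\eta$ of $1$. As $\limsup\|\Delta-G\|_2\le2\eta$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

Note that $\|\Delta\|_2^2=V_N(s)/(Ns)$, and that uniform convergence means convergence along every sequence of pairs $(N,s)$. The range $s\le(\log N)^{-c_0}$ of Theorem \ref{th1} is covered by \eqref{AY}. So for all three theorems it remains to show, for almost all $\alpha$, that every sequence with $s\le s_N$ and $\log(1/s)=o(\log N)$ is admissible. Every $q$ which occurs in the definition of a term $R(L,K')$ in \eqref{adm} satisfies $q\le N^2$, $q\|q\alpha\|\le1$ and $\|q\alpha\|\le N^{-1/4}$. In particular, these $q$ tend to infinity with $N$.

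\begin{proof}[Proof of Theorem \ref{th1}, convergence part, and of Theorem \ref{th2}]
By monotonicity, the convergence of \eqref{series} implies $s_N\ll1/\log N$ and $\sum_js_{2^j}\log^3(1/s_{2^j})<\infty$. Fix $\eta>0$, and consider all $q$ and dyadic $K'$ such that, for some $j$,
\begin{equation}\label{pairs}
4^j\le q<4^{j+1},\qquad K'\ge\frac1{2s_{2^j}} .
\end{equation}
The set of $\alpha$ with $\tau_{K'}(q)\ge\eta\sqrt{K'q\|q\alpha\|}$ has measure at most $2\tau_{K'}(q)^2/(\eta^2K'q)$. By \eqref{tau} with $m=2$, the sum of these measures is
$$
\ll_\eta\sum_j\ \sum_{\substack{K'\ge1/(2s_{2^j})\\K'\text{ dyadic}}}\frac{\log^3(2K')}{K'}\ll\sum_js_{2^j}\log^3(1/s_{2^j})<\infty .
$$
So almost every $\alpha$ lies in only finitely many of these sets, for every rational $\eta>0$. The pairs $(q,K')$ occurring in \eqref{adm} satisfy \eqref{pairs}, because $4^j\le q\le N^2$ gives $s\le s_N\le s_{2^j}$. Hence $\max R(L,K')\to0$, which implies \eqref{adm}.
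\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $\eps<1$ is rational. By what was just proved, we may also assume $s\ge(\log N)^{-2}$. By \eqref{tau} and the Borel--Cantelli lemma, for almost all $\alpha$, all large $q$ and all dyadic $K'$,
\begin{gather}
\tau_{K'}(q)^2\le K'q\|q\alpha\|\log^2q,\label{crude}\\
\tau_{K'}(q)\le K'^{\eps/5}\qquad\text{if }q\|q\alpha\|\le1\text{ and }K'\ge\tfrac14(\log q)^\eps.\label{few}
\end{gather}
For \eqref{crude} we use $m=2$. For \eqref{few}, the exceptional set for given $q,K'$ has measure at most $2q^{-1}\tau_{K'}(q)^mK'^{-m\eps/5}$, and we take $m$ large.

By \eqref{crude} we always have $R(L,K')\le2\log N$. This settles the terms of \eqref{adm} with $NK'/(LK)\ge\log^3N$. In the other terms $L\ge N/\log^3N$ and $K'\le\log^5N$. The relevant $q$ then satisfy $q\le N\log^3N$. By \eqref{crude} with $K'=1$ they also satisfy $q\ge L/\log^2q\ge N/\log^6N$. Hence $1/(q\|q\alpha\|)\le A_N(\alpha)\le(2K)^{1/(1+\eps)}$. Now \eqref{few} gives
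$$
R(L,K')^2\le K^{2\eps/5-1}(2K)^{1/(1+\eps)}\longrightarrow0.\qedhere
$$
\end{proof}

\section{Almost sure behavior. Proof of Theorem \ref{th1}, divergence part}

We use the Duffin--Schaeffer conjecture, proved by Koukoulopoulos and Maynard \cite{km}: if $\Psi:\mathbb N\to[0,\infty)$ satisfies $\sum_q\varphi(q)\Psi(q)/q=\infty$, then for almost all $\alpha$ there are infinitely many coprime pairs $a,q$ with $|q\alpha-a|\le\Psi(q)$. It matters here that $\Psi$ need not be monotonic. For an integer $K\ge1$ put
$$
T_K(q)=\sum_{g\mid q,\ g\le K}\frac{\varphi(g)}g .
$$
Then $1\le T_K(q)\le K$, and
\begin{equation}\label{gcd}
\sum_{k\le K}(k,q)=\sum_{g\mid q,\ g\le K}\varphi(g)\Big\lfloor\frac Kg\Big\rfloor\ge\frac12KT_K(q).
\end{equation}

\begin{lem}\label{lem_lower}
Let $\eta>0$ be smaller than a suitable absolute constant. Let $q$ be odd, $(a,q)=1$, $T=T_K(q)$ and $N=q/(\eta T)\ge1$, and suppose that $|q\alpha-a|\le\eta^2T^2/(24Kq)$. Then there is an integer $N'$ with $\lfloor N\rfloor\le N'\le2N$ and
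$$
\sum_{k\le K}|W_{N'}(k\alpha)|^2\gg\frac{NK}\eta,
$$
where the implied constant is absolute.
\end{lem}

\begin{proof}
Fix $w\ge0$ supported in $[1,2]$ with $\int w=1$, and apply \eqref{poisson} for $k\le K$. The hypothesis gives $|\Lambda|\le1/24$. Hence $|I(0)|\ge1/2$, and $I(c)\ll(|c|N/q_1)^{-2}$ for $c\ne0$. All the Gauss sums have modulus $\sqrt{q_1}$, since $q_1$ is odd.

Suppose that $g=(k,q)\ge T/4$. Then $N/q_1=g/(\eta T)\ge1/(4\eta)$, so $\sum_{c\ne0}|I(c)|\le1/4$ for small $\eta$. Therefore
$$
|\theta_N(k\alpha)|^2\ge\frac N{16q_1}=\frac g{16\eta T}.
$$
By \eqref{gcd}, the sum of $g$ over these $k$ is at least $KT/4$. So $\sum_{k\le K}|\theta_N(k\alpha)|^2\ge K/(64\eta)$. The claim now follows from Minkowski's inequality and the identity $\sqrt N\,\theta_N(\beta)=-\int_1^2w'(t)W_{\lfloor tN\rfloor}(\beta)\,dt$.
\end{proof}

\begin{lem}\label{lem_T}
For $X\ge2K$ we have
$$
\sum_{\substack{X<q\le2X\\q\text{ odd}}}\frac{\varphi(q)}q\,T_K(q)^2\gg X\log^3(2K).
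$$
\end{lem}

\begin{proof}
We expand the square and keep only the pairs $g,g'$ whose least common multiple $d$ is odd, squarefree and at most $K$. Each such $d$ arises from $\prod_{p\mid d}3$ pairs, and each pair has weight at least $(\varphi(d)/d)^2$. Since $\varphi(dn)\ge\varphi(d)\varphi(n)$ and $X/d\ge2$, the sum of $\varphi(q)/q$ over the odd multiples of $d$ in $(X,2X]$ is $\gg X\varphi(d)/d^2$. So the sum in the lemma is
$$
\gg X\sum_{\substack{d\le K\\d\text{ odd, squarefree}}}\ \prod_{p\mid d}\frac3p\Big(1-\frac1p\Big)^3\gg X\log^3(2K),
$$
by the standard mean value estimate for multiplicative functions \cite[Chapter 1]{ik}.
\end{proof}

Now assume that \eqref{series} diverges. For dyadic $K$, the integers $N$ with $1/4<Ks_N\le1/2$ form an interval $X_K\le N<Y_K$. We ignore those $K$ for which it is empty, and we allow $Y_K=\infty$. The sum of $1/N$ over this interval is at most $1+\log(Y_K/X_K)$. Hence
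\begin{equation}\label{div}
\sum_{K\text{ dyadic}}\frac{\log^3(2K)}K\,\log\frac{Y_K}{X_K}=\infty .
\end{equation}
Fix a small $\eta>0$. Let $\mathcal Q_K$ be the set of odd $q$ with $2KX_K<q\le\eta Y_K/4$. These sets are pairwise disjoint. Define
$$
\Psi(q)=\frac{\eta^2T_K(q)^2}{24Kq}\qquad\text{for }q\in\mathcal Q_K,
$$
and $\Psi(q)=0$ for all other $q$. By Lemma \ref{lem_T},
$$
\sum_{q\in\mathcal Q_K}\frac{\varphi(q)\Psi(q)}q\gg_\eta\frac{\log^3(2K)}K\Big(\log\frac{Y_K}{X_K}-O_\eta(\log2K)\Big).
$$
The sum of $\log^4(2K)/K$ over dyadic $K$ converges, so \eqref{div} gives $\sum_q\varphi(q)\Psi(q)/q=\infty$.

For almost all $\alpha$ there are therefore infinitely many $q$, each in some $\mathcal Q_K$, to which Lemma \ref{lem_lower} applies. The number $N=q/(\eta T_K(q))$ tends to infinity with $q$, because $N\ge\max(q/K,X_K)$. It satisfies $X_K\le N$ and $2N<Y_K$. So the integer $N'$ provided by the lemma has $1/4<Ks_{N'}\le1/2$. For $s=s_{N'}$ and $k\le K$, the weights in \eqref{parseval} are at least $8s^2/\pi^2$. Consequently
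$$
\frac{V_{N'}(s_{N'})}{N's_{N'}}\gg\frac1{NK}\sum_{k\le K}|W_{N'}(k\alpha)|^2\gg\frac1\eta
$$
for infinitely many $N'$, with an absolute implied constant. Letting $\eta\to0$ along a sequence completes the proof of Theorem \ref{th1}. \qed

\end{document}
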